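# The Cutoff Rate of Input-Constrained Memoryless Channels Without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary-input memoryless channels with constrained inputs and no feedback. For the $(1,\infty)$-RLL erasure channel, the cutoff rate, which is also the listsize capacity, equals
$$\log\frac{1+\sqrt{1+4\frac{1-\epsilon}{1+\epsilon}}}{2}$$
for $\epsilon\le 1/3$. We also prove that it has no finite-letter formula on any interval $(1/3,1/3+\eta)$, by finding the exact, oscillating asymptotics of its deviation from this expression. The closed form is a case of a theorem for every binary-input memoryless channel and every hereditary finite-type constraint, in any dimension. Up to a sharp noise threshold, the cutoff rate is the growth rate of the weight enumerator of the constraint at $(1-Z)/(1+Z)$, where $Z$ is the Bhattacharyya parameter. For pairwise constraints, the threshold is Shearer's threshold in the Lovász local lemma. We evaluate the rate and the threshold for all $(d,\infty)$ and $(0,k)$ constraints. Finally, we find the feedback cutoff rate of the $(1,\infty)$-RLL erasure channel, which is strictly larger for every $0<\epsilon<1$.

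## I. Introduction

The capacity of a noiseless finite-state constraint is the logarithm of an eigenvalue, and the capacity of an unconstrained memoryless channel has a single-letter expression. When constraint and noise occur together, the input law must be optimized over arbitrarily long blocks, and exact answers are rare.

Feedback makes some cases tractable. Sabag, Permuter and Kashyap [1] found the feedback capacity of the binary erasure channel (BEC) under the $(1,\infty)$ runlength-limited (RLL) constraint, which forbids consecutive ones. The $(0,k)$ constraints were treated in [2]. The setting without feedback was left open in [1]. The available results there include achievable rates [3], low-noise expansions [4]–[6], and dual upper bounds [7], [8]. In particular, feedback is known to increase capacity [5], [7].

We consider the setting without feedback and study the *cutoff rate* $R_0$. This is the largest rate at which the transmitted message has, on average, a vanishing number of competitors. It is also the computational limit of sequential decoding [9], and it gives the error exponent $R_0-R$. Like capacity, it is a limit of optimizations over all constrained input laws.

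We solve these optimizations exactly, at every block length, for all constraints that survive changing ones to zeros, up to a sharp noise threshold. For the channel of [1] we then show that no finite-letter formula exists just beyond the threshold, even one with auxiliary random variables. We do not determine the Shannon capacity without feedback, which remains open.

Several ingredients have antecedents. The same quadratic form underlies the Gilbert–Varshamov bounds for constrained codes, where it has been evaluated for uniform and constant-weight inputs [10]–[12]. Its optima over signed and over nonnegative weights are the *magnitude* and the *maximum diversity* of a metric space, which agree when the optimal signed weights are nonnegative [13]. The positivity condition that appears here is Shearer's [14], [15], and its threshold for $(d,\infty)$ constraints is known [16]. Our contributions are the resulting exact channel formulas, their sharpness, and the solution just beyond the threshold.

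Section II defines the problem and Section III states the results. Section IV turns the optimization into a projection problem, and Section V solves it for RLL constraints. Section VI treats the region beyond the threshold, Section VII treats feedback, and Section VIII concludes. Two technical lemmas are proved in the appendices.

## II. Notation and Problem Definition

Logarithms are natural, and $t_\pm=\max(\pm t,0)$. A binary word is identified with the set of positions of its ones. Hamming distance is denoted by $d_H$.

A *hereditary constraint* on $\mathbb Z^D$ is given by a finite list of finite sets, each with at least two elements. A word is *allowed* if it contains no translate of a listed set. Let $\mathcal S_n$ be the set of allowed words on $\Lambda_n=\{1,\dots,n\}^D$, and put
$$\Xi_n(t)=\sum_{x\in\mathcal S_n}t^{|x|},\qquad \psi(t)=\lim_{n\to\infty}\frac{\log\Xi_n(t)}{|\Lambda_n|}\quad(t>0).$$
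Examples are the $(d,\infty)$-RLL constraints, sliding-window upper bounds on weight, and the two-dimensional hard-square constraint. The $(0,k)$-RLL constraints are included after exchanging the two symbols.

The channel $W$ is memoryless with binary input, and $Z=\sum_y\sqrt{W(y|0)W(y|1)}<1$. For continuous outputs the sum is an integral. For the BEC, $Z=\epsilon$. Throughout,
$$z=\frac{1-Z}{1+Z},\qquad p=\frac{Z}{1+Z},\qquad \sigma=-\frac pz .$$

**Definition 1.** A code assigns a word of $\mathcal S_n$ to each of $M=\lceil e^{|\Lambda_n|R}\rceil$ equiprobable messages. Let $L$ be the number of messages that, given the output, are at least as likely as the transmitted one. The *cutoff rate* $R_0$ is the supremum of the rates $R$ for which some sequence of codes has $\mathbb EL\to1$.

On the BEC, $L$ counts the messages consistent with the output, so $R_0$ is the listsize capacity [17]. We write $R_0^{\rm fb}$ when the encoder sees the past outputs and must obey the constraint for every output sequence.

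**Definition 2.** A function has a *finite-letter formula* if its graph is defined by a first-order formula over the reals using $+,\times,<,\exp$ and real constants.

This covers roots, spectral radii, and finite nestings of maxima and minima of Shannon or Rényi information expressions. These may involve any fixed number of letters and auxiliary variables with bounded alphabets.

## III. Main Results

For $x\in\mathcal S_n$, define
$$w_n(x)=\sum_{A\in\mathcal S_n,\ A\supseteq x}(-p)^{|A\setminus x|}.$$
Let $p_c$ be the largest $p\in[0,\frac12]$ for which $w_n\ge0$ for all $n$. If the forbidden sets are pairs, $p_c$ is Shearer's threshold for the graph that they define.

**Theorem 1.** *Every hereditary constraint has $p_c>0$. For every binary-input memoryless channel,*
$$R_0\le\psi\!\left(\frac{1-Z}{1+Z}\right),\tag{1}$$
*with equality if and only if $Z\le Z_c:=p_c/(1-p_c)$. In that case the unique optimal input law in (4) below is, for every $n$,*
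$$P(x)=\frac{w_n(x)}{(1+Z)^{|x|}\,\Xi_n(z)}.\tag{2}$$

Below the threshold, noise therefore changes Shannon's noiseless formula in only one way: each one is counted with weight $z$.

**Theorem 2.** *For the following constraints, $\psi(z)=\log\lambda$, where $\lambda$ is the positive root of the stated equation.*

| Constraint | Equation | $Z_c$ |
|---|---|---|
| $(d,\infty)$, $d\ge1$ | $\lambda^{d+1}=\lambda^d+z$ | $\dfrac{d^d}{(d+1)^{d+1}-d^d}$ |
| $(0,k)$, $k\ge1$ | $\lambda^{k+1}=\sum_{j=0}^k z^j\lambda^{k-j}$ | $\dfrac13$ |

The condition $Z\le\frac13$ covers the BEC with $\epsilon\le\frac13$, the binary symmetric channel with crossover probability up to $\frac12-\frac{\sqrt2}3\approx0.0286$, and the antipodal Gaussian channel with $E_s/N_0\ge\log3$.

The next theorem describes what happens past the threshold. Put
$$\kappa=\tfrac12(1+\sqrt3)(2+\sqrt6)\approx6.078,\qquad h=2-\sqrt{8/3}\approx0.367,$$
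and $C_0=18\sqrt2\,(2-\sqrt3)(5-2\sqrt6)\approx0.689$.

**Theorem 3.** *For the $(1,\infty)$-RLL constraint, let $\tau=\pi/\arctan\sqrt{\frac{3Z-1}{1+Z}}$. As $Z\downarrow\frac13$,*
$$\log\frac{1+\sqrt{1+4z}}2-R_0=(C_0+o(1))\sum_{g\in\mathbb Z}\kappa^{-g}(g+h-\tau)_+^2.\tag{3}$$
*Consequently, $R_0$ has no finite-letter formula as a function of $Z$ on any interval $(\frac13,\frac13+\eta)$.*

With feedback, the threshold disappears.

**Theorem 4.** *For the $(1,\infty)$-RLL BEC and every $\epsilon\in[0,1)$,*
$$R_0^{\rm fb}=\log\frac{1-\epsilon+\sqrt{(1-\epsilon)^2+4}}{2}.$$
*Moreover, $R_0^{\rm fb}>R_0$ for $0<\epsilon<1$.*

In contrast, feedback never increases the cutoff rate of an unconstrained discrete memoryless channel [17]. At $\epsilon=\frac13$, the rates without and with feedback are $0.450$ and $0.472$ bits.

## IV. Cutoff Rate and Orthogonal Projection

### A. Formulation as a projection problem

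Define $M_n^*$ by
$$\frac1{M_n^*}=\min_P\sum_{x,x'\in\mathcal S_n}P(x)P(x')Z^{d_H(x,x')}.\tag{4}$$
The following characterization is standard.

**Lemma 1.** $R_0=\lim_n|\Lambda_n|^{-1}\log M_n^*$.

*Proof.* The limit exists because independent blocks can be separated by bands of zeros of fixed width. Random coding and the Bhattacharyya bound give $\mathbb EL\le1+M/M_n^*$. Conversely, guessing messages in decreasing order of likelihood takes at most $L$ guesses. Arıkan's inequality [9] therefore gives, for any code $x_1,\dots,x_M$,
$$\mathbb EL\ge\frac{1}{1+\log M}\sum_y\Big(\sum_{i}\sqrt{W(y|x_i)/M}\Big)^2\ge\frac{M}{(1+\log M)M_n^*}.\qquad\blacksquare$$

For functions on $\mathcal S_n$, define
$$(T_tu)(A)=\sum_{x\supseteq A}t^{|x\setminus A|}u(x).$$
Subsets of allowed words are allowed, so the binomial theorem gives $T_sT_t=T_{s+t}$. Note that $w_n=T_{-p}1$.

Let $\mathbb E$ now denote expectation under the *reference law* $z^{|A|}/\Xi_n(z)$ on $\mathcal S_n$. For a function $H$, let $\overline H(x)$ be the average of $H(A)$ when $A$ retains each one of $x$ independently with probability $1-Z$.

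**Lemma 2.** *We have*
$$\frac{M_n^*}{\Xi_n(z)}=\max\left\{\frac{(\mathbb EF)^2}{\mathbb EF^2}:\ F=T_pu,\ u\ge0,\ u\ne0\right\}.\tag{5}$$
*If $\overline H\ge1$ on $\mathcal S_n$, this quantity is at most $\mathbb EH^2$.*

*Proof.* Put $v(x)=(1+Z)^{-|x|}u(x)$. Since $z+p=(1+Z)^{-1}$ and $z+p^2=(1+Z)^{-2}$,
$$\sum_Az^{|A|}F(A)=\sum_xv(x),$$
$$\sum_Az^{|A|}F(A)^2=\sum_{x,x'}u(x)u(x')(z+p^2)^{|x\cap x'|}p^{d_H(x,x')}=\sum_{x,x'}v(x)v(x')Z^{d_H(x,x')}.$$
Normalizing $v$ to a probability law gives (5). Since $z/(z+p)=1-Z$, we also have
$$\sum_Az^{|A|}F(A)H(A)=\sum_xv(x)\overline H(x).$$
Thus $\overline H\ge1$ implies $\mathbb EF\le\mathbb E[FH]$, and Cauchy–Schwarz gives the second claim. ∎

### B. Proof of Theorem 1

**Upper bound and equality.** The ratio in (5) is at most one, with equality exactly when $F$ is constant, that is, when $u$ is proportional to $w_n$. This proves (1). For $p\le p_c$ we have $T_{-p}1=T_{p_c-p}T_{-p_c}1\ge0$, which gives equality and (2).

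**Strict inequality.** Let $p>p_c$, and choose $n$ and $\xi$ with $w_n(\xi)<0$. Let $\rho$ bound the diameters of the forbidden sets, and enlarge $\Lambda_n$ by $\rho$ in every direction to a cube $\Lambda^+$. Define
$$G(A)=\mathbf 1\{\xi\subseteq A\cap\Lambda^+\subseteq\Lambda_n\}\ \sigma^{|(A\cap\Lambda_n)\setminus\xi|}.$$
Since $Z+(1-Z)\sigma=0$,
$$\overline G(x)=\prod_{i\in\xi}(1-Z)x_i\prod_{i\in\Lambda_n\setminus\xi}(1-x_i)\prod_{i\in\Lambda^+\setminus\Lambda_n}Z^{x_i}\ \ge0 .$$
Under the reference law on a larger cube, and given any configuration outside $\Lambda^+$, the mean of $G$ is at most $2^{-|\Lambda^+|}z^{|\xi|}w_n(\xi)<0$. So there are $t,c>0$ such that the conditional mean of $(1+tG)^2$ is always at most $1-c$.

Pack a large cube with a positive density of translates of $\Lambda^+$, at mutual distances greater than $\rho$. Let $H$ be the product of the corresponding translates of $1+tG$, so that $\overline H\ge1$. The blocks are conditionally independent given their complement. Hence $\mathbb EH^2$ is exponentially small in the volume, and Lemma 2 gives $R_0<\psi(z)$.

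**Positivity of $p_c$.** Suppose each site shares forbidden sets with at most $\Delta$ other sites, and let $p\le2^{-\Delta-1}$. Fix some sites to allowed values, and let $U$ be the weight enumerator at $-p$ of the allowed completions. We show by induction on the number of free sites that $0<U_0/2\le U\le U_0$, where $U_a$ is obtained by fixing one more site to $a$.

We have $U=U_0-pU_1$, with $U_1=0$ if a one is not allowed there. Otherwise, fixing the free neighbors of that site to zero turns $U_0$ and $U_1$ into the same sum. The induction hypothesis gives $0<U_1\le2^\Delta U_0$, which completes the step. Thus $w_n>0$. ∎

*Remark.* For $0<Z\le Z_c$, two independent words drawn from (2) are within distance $\delta|\Lambda_n|$ with probability at most $Z^{-\delta|\Lambda_n|}/\Xi_n(z)$. Random coding with expurgation gives constrained codes of relative distance $\delta$ and rate at least $\psi(z)+\delta\log Z$. For these $Z$, no input law does better in this argument, including those used in [10]–[12].

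## V. Solution for the RLL Constraints

The equations in Theorem 2 follow by parsing words into the phrases $0$ and $10^d$, or, after exchanging symbols, into the phrases $1^j0$ with $j\le k$. It remains to find the thresholds.

### A. The $(d,\infty)$ constraint

We include the short argument for this known threshold [16]. Each $w_n(x)$ is a product of numbers $U_j=\Xi_j(-p)$, and $w_n(\emptyset)=U_n$. Here $U_j=1$ for $j\le0$, and $U_j=U_{j-1}-pU_{j-d-1}$ for $j\ge1$. The ratios $\rho_j=U_j/U_{j-1}$ satisfy
$$\rho_j=1-\frac p{\rho_{j-1}\cdots\rho_{j-d}} .$$
If $p\le d^d/(d+1)^{d+1}$, induction gives $\rho_j\ge d/(d+1)$.

Conversely, suppose all $U_j$ are nonnegative. They are then positive, since a first zero would be followed by a negative term. By induction the ratios are nonincreasing, and their limit $\rho$ satisfies $p=\rho^d(1-\rho)\le d^d/(d+1)^{d+1}$.

### B. The $(0,k)$ constraint

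Exchange the symbols, so that $1^{k+1}$ is forbidden. Fix $x$, and let $U_j$ be the part of the sum $w_n(x)$ in which only the first $j$ zeros of $x$ may become ones. Put $U_0=U_{-1}=1$. Classifying terms by how many of the last of these zeros are changed consecutively gives
$$U_j=\sum_{i=0}^{i_j}(-p)^iU_{j-i-1}$$
for some $0\le i_j\le j$.

Let $p\le\frac14$, and assume inductively that $U_i\ge U_{i-1}/2>0$ for $i<j$. The terms of this alternating sum then decrease in size, so $U_j\ge U_{j-1}-pU_{j-2}\ge U_{j-1}/2$. Hence $p_c\ge\frac14$.

For the converse take $x=(001^{k-1})^r00$ with $r\ge1$. A set of its zeros can be changed to ones exactly when it contains no two successive zeros. So $w_n(x)$ is the $(1,\infty)$ enumerator of length $2r+2$ at $-p$. For $p>\frac14$, this is negative for some $r$ by (6) below. This proves Theorem 2. ∎

## VI. The Cutoff Rate Beyond the Threshold

We now prove Theorem 3. Past the threshold, (2) gives negative weight to long runs of zeros. We construct a correction that cancels their weight, and use it in both the converse and the achievability proof.

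### A. The correction

Let $\theta=\pi/\tau$, so that $4p\cos^2\theta=1$, and let $m$ be an integer with $|m-\tau|\le1$. Asymptotic notation refers to $m\to\infty$, and $C,c$ denote positive constants. Write $\lambda(t)=(1+\sqrt{1+4t})/2$, and set
$$\lambda=\lambda(z)\to\frac{1+\sqrt3}2,\qquad\beta=\lambda(z\sigma^2)\to\frac{2+\sqrt6}4,\qquad\gamma=\frac{z\sigma^2}{\beta^2}\to5-2\sqrt6 .$$
Then $\lambda\beta/p\to\kappa$ and $4\gamma/(1+\gamma)\to h$. These quantities and $p$ differ from their limits by $O(m^{-2})$. Their powers of order $m$ may therefore be replaced by powers of the limits, at the cost of a factor $1+o(1)$.

A *gap* of length $g$ is a run of $g$ zeros between two ones. By the Fibonacci recursion, the weight enumerator of the allowed ways to add ones to it is
$$\alpha_g:=p^{(g-1)/2}s_g\ \text{ at }t=-p,\qquad\beta^{g-1}c_g\ \text{ at }t=z\sigma^2=-p\sigma,\tag{6}$$
where
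$$s_g=\frac{\sin g\theta}{\sin\theta},\qquad c_g=\frac{1-(-\gamma)^g}{1+\gamma}.$$
For $g=m+O(1)$ we have $s_g=\tau-g+o(1)$.

Put $r_g=(1+\gamma)\beta^{1-g}\alpha_g$. For an open interval of sites $I=(i,j)$, with $0\le i<j\le\ell$ and $|I|=j-i-1$, define
$$\Phi_I(A)=\sigma^{|A\cap I|}\,r_{|I|+2-A_i-A_j},\qquad G=\sum_{|I|=m+1}\Phi_I-\sum_{|I|=m}\Phi_I.\tag{7}$$
Finally, let
$$Q_m=C_0\sum_{g\ge m}\kappa^{-g}(g+h-\tau)^2,\qquad\ell_0=m^{11/4},$$
and fix $0<\eta<0.005$.

In the following lemmas, the word occupies the sites $0,\dots,\ell$, with $m<\ell\le\ell_0$. At most two sites at each end may have fixed values, and the operators $T_t$ act on the remaining sites. For $q\in\{0,m^{-3/2}\}$, put $K=T_{-pq}1$. Let $\mathbb E_q$ be expectation under the law proportional to $(z(1-q))^{|A|}K(A)$. The function $K$ is positive by Fact (F) in Appendix A.

**Lemma 3.** *Uniformly in $\ell$,*
$$\mathbb E_0G=-(\ell-m)Q_m+o(\ell\kappa^{-m}),\qquad\mathbb E_q\Big(\frac{T_{-pq}G}K\Big)^2=(\ell-m)Q_m+o(\ell\kappa^{-m}).$$

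**Lemma 4.** *Let sites $0$ and $\ell$ be fixed to one, let $q=m^{-3/2}$, and suppose $\tau-m\in[h-1+\eta,h+\eta]$. For large $m$, the function $u=T_{-p}(1+G)$ satisfies*
$$T_{p(1-q)}u_-\le0.38^mK .$$

These two lemmas are proved in Appendices A and B.

**Lemma 5.** *If $\tau-m\in[h-1-\eta,h-\eta]$, then $\overline G\ge0$ for large $m$.*

*Proof.* The function $\overline{\Phi_I}(x)$ vanishes unless $x$ is zero on $I$. Suppose it is, and put
$$a=x_i+x_j,\qquad\delta=m+2-\tau,\qquad\chi=\lim\frac\beta{\sqrt p}=1+\sqrt{3/2},$$
$$\omega=\frac{1+2\chi}3,\qquad\zeta=\frac{2\chi}{3\omega}=\sqrt{2/3}.$$
Each neighboring one is retained with probability $\frac23+o(1)$. Up to a common positive factor and an error $o(1)$, the value of $-\overline{\Phi_I}(x)$ is therefore
$$\omega^a(\delta-a\zeta)\ \text{ if }|I|=m,\qquad\omega^a(\delta+1-a\zeta)/\chi\ \text{ if }|I|=m+1 .$$
All these values are positive, since $\delta\ge2-h+\eta=2\zeta+\eta$. For $a\le1$ the first exceeds the second, since $(\delta-\zeta)(\chi-1)>1$.

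Within a maximal run of zeros, match each interval of length $m+1$ to a distinct interval of length $m$ with the same $a$. This is possible unless the run is a gap of length $m+1$. Such a gap contributes $2\omega(\delta-\zeta)-\omega^2(\delta+1-2\zeta)/\chi$, which is positive because $\omega<\chi$ and $\delta>1$. ∎

### B. Converse

Choose $m$ as in Lemma 5, and let $\ell=m^2$. Divide the line into blocks of $\ell+1$ sites, separated by single sites. Let $H$ be the product of $1+G$ over the blocks, so that $\overline H\ge1$.

Given the separating sites, the blocks are independent. By Lemma 3 with $q=0$, the conditional mean of $(1+G)^2$ on each block is $1-\ell(Q_m+o(\kappa^{-m}))$. Lemma 2 now gives
$$\psi(z)-R_0\ge Q_m-o(\kappa^{-m}).\tag{8}$$

### C. Achievability

Choose $m$ and $q$ as in Lemma 4. We build the input from segments joined at randomly selected ones. Fixed guard symbols would cost far more than $Q_m$.

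On a segment $[0,\ell]$ with ones at both ends, take
$$u_\ell\ \propto\ \begin{cases}T_{-p}1,&\ell\le m,\\ \big(T_{-p}(1+G)\big)_+,&m<\ell\le\ell_0,\\ T_{-1/4}1,&\ell>\ell_0.\end{cases}$$
All three are nonnegative. Scale $u_\ell$ so that $F_\ell=T_{p(1-q)}u_\ell/K$ has $\mathbb E_qF_\ell=1$.

In the first case $F_\ell=1$. In the second, before scaling,
$$F_\ell=1+\frac{T_{-pq}G}K+\frac{T_{p(1-q)}u_-}K .$$
Apply Lemmas 3 and 4, noting that $0.38^2<1/\kappa$. In the third case apply Fact (F), using $p-\frac14=O(m^{-2})$. We obtain
$$\log\mathbb E_qF_\ell^2\le\begin{cases}\ell\,(Q_m+o(\kappa^{-m})),&\ell\le\ell_0,\\ C\ell/m^2,&\ell>\ell_0.\end{cases}\tag{9}$$

Now place ones at $0$ and $n$, and let $x$ be an allowed subset of $[2,n-2]$. A set $S\subseteq x$ of *marks* cuts $[0,n]$ into segments. Define
$$u^*(x)=\sum_{S\subseteq x}q^{|S|}(1-q)^{|x\setminus S|}\prod_{\rm segments}u_\ell(x)\ \ge0,$$
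where each factor is evaluated on its own segment. Summing over $x\supseteq A$ gives
$$F(A):=T_pu^*(A)=\sum_{S:\ S\cup A\text{ allowed}}q^{|S|}p^{|S\setminus A|}(1-q)^{|A\setminus S|}\prod_{\rm segments}K(A)F_\ell(A).\tag{10}$$

The function $T_{-p}1$ is a product over gaps. So if every $u_\ell$ were $T_{-p}1$, then $u^*$ would be $T_{-p}1$, and $F$ and all the $F_\ell$ would equal one. Thus the summands of (10), with the factors $F_\ell$ removed, form a conditional probability law for $S$ given $A$.

Give $A$ the reference law. Under the resulting joint law, the segments of $A$ are independent given $S$, with laws $\mathbb E_q$, and $F(A)=\mathbb E[\prod F_\ell\mid A]$. Hence $\mathbb EF=1$, and Jensen's inequality gives
$$\mathbb EF^2\le\mathbb E_S\prod_{\rm segments}\mathbb E_qF_\ell^2.\tag{11}$$

It remains to bound the contribution of long segments. Summing out $A$ gives each mark the weight $q(z+p)$, and each segment its weight enumerator at $z-q(z+p)$. So $S$ is distributed as a reference word whose ones are retained independently with probability $q(z+p)/z\ge q$.

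Given the reference word and the marks elsewhere, any three consecutive sites contain a mark with probability at least $cq$. Prescribed intervals of lengths $\ell_i>\ell_0$ are therefore all segments with probability at most $\prod e^{-cq\ell_i}$. By (9), the long segments contribute to (11) a factor of at most
$$\Big(1+\sum_{\ell>\ell_0}e^{C\ell/m^2-cq\ell}\Big)^n=e^{n\,o(\kappa^{-m})},$$
because $q\gg m^{-2}$ and $q\ell_0=m^{5/4}$. Letting $n\to\infty$ in (5) gives
$$\psi(z)-R_0\le Q_m+o(\kappa^{-m}).\tag{12}$$

For each of our two choices of $m$, the sum $Q_m$ differs from $C_0\sum_g\kappa^{-g}(g+h-\tau)_+^2$ by $O(\eta^2\kappa^{-m})$. The latter is of exact order $\kappa^{-m}$, and $\eta$ is arbitrary. Thus (8) and (12) prove (3).

### D. Nonexistence of a finite-letter formula

The real field with $\exp$ and restricted analytic functions is o-minimal [18]. In particular, every function definable in it has one-sided limits in $[-\infty,\infty]$. The function $\tau(Z)$ is definable there. If $R_0$ had a finite-letter formula, then $\kappa^\tau(\psi(z)-R_0)$ would have a limit as $Z\downarrow\frac13$.

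By (3), this function equals $C_0\Psi(\tau)+o(1)$, where
$$\Psi(\tau)=\sum_g\kappa^{\tau-g}(g+h-\tau)_+^2$$
has period one. On $(h,h+1)$, the function $\Psi$ is $\kappa^\tau$ times a nonzero polynomial, so it is not constant. Hence the limit does not exist. This proves Theorem 3. ∎

## VII. Feedback Cutoff Rate

We prove Theorem 4. Let $\mu$ be the positive root of $\mu^2=(1-\epsilon)\mu+1$. Then
$$\min_{0\le a\le1}\Big\{\epsilon+(1-\epsilon)\big[(1-a)^2+\mu a^2\big]\Big\}=\frac1\mu,\tag{13}$$
and the minimum is attained at $a=1/(1+\mu)\le\frac12$.

Draw two feedback strategies independently from a common law, and run them with the same erasure pattern. Call it a *collision* if their $n$ outputs agree.

**Converse.** Let $a$ be the probability that the first input is one. The first outputs are both $?$, both $0$, or both $1$, with probabilities $\epsilon$, $(1-\epsilon)(1-a)^2$ and $(1-\epsilon)a^2$. In each case the remaining strategies are again independent and identically distributed. In the last case both must next send zero. Induction using (13) shows that the collision probability is at least $\mu^{-n-1}$. For the uniform law on a code, this gives $\mathbb EL\ge M\mu^{-n-1}$.

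**Achievability.** We use the input policy of [1] with parameter $a=1/(1+\mu)$:

- After a received one, send a forced zero.
- After an erased, unforced input, send zero if that input was one. Otherwise send one with probability $a/(1-a)$.
- In all other cases, send one with probability $a$.

Given the past outputs, every unforced input is Bernoulli$(a)$. The same recursion now bounds the collision probability by $\mu^{-n}$. Drawing a strategy independently for each message gives $\mathbb EL\le1+M\mu^{-n}$.

**Strict gain.** By (1), it suffices to show that $z<\mu^2-\mu$. Substituting $1-\epsilon=\mu-1/\mu$ turns this into $(\mu-1)(\mu^2-\mu-1)<0$, which holds for $0<\epsilon<1$. ∎

## VIII. Conclusions

For hereditary constraints, we found the cutoff rate without feedback and the optimal input law up to a sharp noise threshold. For the $(1,\infty)$-RLL erasure channel, the cutoff rate has a closed form for $\epsilon\le\frac13$ and no finite-letter formula immediately afterwards. With feedback it has a closed form for every $\epsilon$.

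The method uses the fact that (4) is quadratic in the input law, so it does not extend directly to the Shannon capacity. Whether the capacity of this channel has a similar threshold is open. So is the cutoff rate of $(d,k)$ constraints with $d\ge1$ and finite $k$, which are not hereditary.

## Appendix A: Proof of Lemma 3

Write $\Xi[t_i]=\sum_A\prod_{i\in A}t_i$, summed over the words with no adjacent ones on a union of paths. Call $t_i$ the *activity* of site $i$.

**Fact (F).** *If all $|t_i|\le\frac18$, then $\Xi>0$ and $|\partial\log\Xi/\partial t_i|\le8$.*

Indeed, $\Xi=\Xi'+t_i\Xi''$, where $\Xi'$ omits site $i$ and $\Xi''$ also omits its neighbors. By induction, $0<\Xi''\le4\Xi'$ and hence $\Xi\ge\Xi'/2$. The derivative is $\Xi''/\Xi\le8$.

**Domination.** Expanding $K$ gives
$$\mathbb E_q\prod_{i\in A}t_i=\frac{\Xi[z(1-q)t_i-pq]}{\Xi[z(1-q)-pq]}.\tag{14}$$
The activities in the numerator are $zt_i+O(q)$, and $qm\to0$. We have
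$$|\Phi_I|\le\Omega_I:=C(\sqrt p/\beta)^m|\sigma|^{|A\cap I|}.$$
For bounded positive activities, cutting a path changes $\Xi$ by a bounded factor. A stretch of $n$ sites with activity $t$ contributes $\lambda(t)^n$, up to a bounded factor. Also, $\lambda(p)^2/(\lambda\beta)\to0.958\ldots$. So, if the left endpoints of $I$ and $I'$ differ by $k$,
$$\mathbb E_q\Omega_I\Omega_{I'}\le C\kappa^{-m}\,0.97^{\min(k,m)}.\tag{15}$$
In particular, $\mathbb E_q(\sum_I\Omega_I)^2=O(\ell\kappa^{-m})$.

Each $\Phi_I$ is a linear combination of the functions $\sigma^{|A\cap J|}$ with $I\subseteq J\subseteq I\cup\{i,j\}$. The coefficients are $O((\sqrt p/\beta)^m)$. By (F), applying $T_{-pq}$ and dividing by $K$ multiplies each such function pointwise by $1+O(qm)$. Hence
$$|T_{-pq}G/K-G|\le O(qm)\sum_I\Omega_I,$$
and it suffices to compute $\mathbb E_0G$ and $\mathbb E_qG^2$.

By (15), pairs with $|I\cup I'|>m+k_0$ contribute at most $C\ell\kappa^{-m}(0.97^{k_0}+o(1))$ to the second moment. We fix $k_0$ and let it tend to infinity at the end. The remaining pairs that come within $\sqrt m$ of an end contribute $o(\ell\kappa^{-m})$.

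For every other pair, (14) involves long stretches of constant positive activity and a bounded number of other sites. Perron–Frobenius applied to the $2\times2$ transfer matrices, with $qm\to0$, lets us replace $\mathbb E_q$ by the stationary reference chain, at an error of $o(\kappa^{-m})$ per pair. This chain has $\Pr(0\to0)=1/\lambda$ and $\Pr(0)=\pi_0=\lambda/(2\lambda-1)$.

**First moment.** Let $|I|=g=m+O(1)$. Summing over $a=A_i$ and $b=A_j$ under the stationary chain gives
$$\mathbb E\Phi_I=\pi_0\lambda^{-g-1}\sum_{a,b\in\{0,1\}}(\lambda-1)^{a+b}\alpha_{g+2-a-b}\,r_{g+2-a-b}=n_g+o(\kappa^{-m}),$$
where, with all constants at their limits,
$$n_g=\pi_0(1+\gamma)\kappa^{-g-1}\sum_{a,b}\vartheta^{a+b}(g+2-a-b-\tau)^2,\qquad\vartheta=\tfrac12(\sqrt3-1)(2+\sqrt6).$$
Near the ends, the same summation gives $\mathbb E_0\Phi_I=O(\kappa^{-m})$. Thus
$$\mathbb E_0G=-(\ell-m)(n_m-n_{m+1})+o(\ell\kappa^{-m}).$$

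**Second moment.** Order a pair as $I=(i,j)$ and $I'=(i',j')$, with $i\le i'<j\le j'$. Put
$$g_1=|I|+2-A_i-A_j,\qquad g_2=|I'|+2-A_{i'}-A_{j'},\qquad g'=|I\cup I'|+2-A_i-A_{j'}.$$
Sum $z^{|A|}\Phi_I\Phi_{I'}$ first over $I\cap I'$, where the activity is $z\sigma^2$. By (6), this enumerator times $r_{g_1}r_{g_2}$ equals
$$(1+O(\gamma^{m/2}))\,(1+\gamma)\beta^{1-g'}\alpha_{g_1}\alpha_{g_2}.$$
The other sites of $I\cup I'$ have activity $-p$. Summing over $I\setminus I'$ turns $\alpha_{g_2}$ into $\alpha_{g'}$, and summing over $I'\setminus I$ turns $\alpha_{g_1}$ into $\alpha_{g'}$. The main term is therefore $\alpha_{g'}r_{g'}$, so
$$\mathbb E\Phi_I\Phi_{I'}=n_{|I\cup I'|}+o(\kappa^{-m}).$$
In $G^2$, the signed number of ordered pairs with a given union of length $g$ is $1$ for $g=m$, is $2+1-4=-1$ for $g=m+1$, and is $2+2-4=0$ for $m+2\le g\le m+k_0$. Thus
$$\mathbb E_qG^2=(\ell-m)(n_m-n_{m+1})+o(\ell\kappa^{-m}).$$

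**The constant.** Write $(\vartheta+t)^2(1-t/\kappa)^2=\sum_j\varphi_jt^j$. Then
$$n_g-2n_{g+1}+n_{g+2}=\pi_0(1+\gamma)\kappa^{-g-1}\sum_j\varphi_j(g+j-\tau)^2 .$$
Direct calculation gives $(1+\vartheta)^2/\vartheta=(\kappa-1)^2/\kappa=3\sqrt2$. The signed weights $\varphi_j$ therefore have total mass $18\vartheta/\kappa=18(2-\sqrt3)$. After normalization, their mean and variance are
$$\frac2{1+\vartheta}-\frac2{\kappa-1}=h,\qquad\frac{2\vartheta}{(1+\vartheta)^2}-\frac{2\kappa}{(\kappa-1)^2}=0 .$$
So the second difference equals $C_0\kappa^{-g}(g+h-\tau)^2$. Summing over $g\ge m$ gives $n_m-n_{m+1}=Q_m$. ∎

## Appendix B: Proof of Lemma 4

Words here include the ones at $0$ and $\ell$. With products taken over the gaps of $x$, put
$$w_0=\prod p^{(g-1)/2},\qquad w=T_{-p}1=w_0\prod s_g,\qquad\hat w=w_0\prod\max(1,|s_g|).$$
With $u_I=T_{-p}\Phi_I$, we have
$$u=w-\sum_{|I|=m}u_I+\sum_{|I|=m+1}u_I.$$
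We use $|s_g|\le|g|$ and $|s_{g+1}-s_g|\le2$. We also use $s_g\ge\frac2\pi\min(g,\tau-g)$ on $[0,\tau]$, and $s_g\ge1$ on $[1,\tau-1]$.

A *window* is a set of $\lceil3m/4\rceil$ consecutive sites. It is *sparse* if it contains at most $\sqrt m$ ones. A word is *good* if it has no two disjoint sparse windows. We show that $u>0$ on good words with no gap of length at least $m$, and then bound the contribution of all other words.

**Step 1: a formula for $u_I$.** Let $t_1<\dots<t_N$ be the ones of $x$ in $I=(i,j)$, with $N\ge1$. Let $t_0\le i$ and $t_{N+1}\ge j$ be the adjacent ones, and put $g_\nu=t_{\nu+1}-t_\nu-1$.

The sum over $A\supseteq x$ factors over gaps once $a=A_i$ and $b=A_j$ are fixed. By (6), the gap $g_0$ contributes
$$(-p)^a\alpha_{i-t_0-a}\,\beta^{t_1-i-a-1}c_{t_1-i-a}.$$
This includes the case $i=t_0$, since $\alpha_0=0$ and $\alpha_{-1}=-1/p$. The gap $g_N$ is symmetric. Collecting powers and using $\sigma p/\beta^2=-\gamma$ gives
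$$\begin{aligned}u_I(x)={}&w_0\,(1+\gamma)(-\gamma)^N\ {\prod}'s_g\ \prod_{\nu=1}^{N-1}c_{g_\nu}\\&\times\sum_{a,b\in\{0,1\}}(-1)^{a+b}\,s_{i-t_0-a}\,c_{t_1-i-a}\ s_{j-i+1-a-b}\ c_{j-t_N-b}\,s_{t_{N+1}-j-b},\end{aligned}\tag{16}$$
where $\prod'$ runs over the gaps other than $g_0,\dots,g_N$. For $N=0$, the same summation gives $u_I=w+O(\ell^2\gamma^m\hat w)$. In all cases,
$$|u_I|\le C\ell^2\gamma^{|x\cap I|}\hat w.\tag{17}$$

Suppose $|I|=m$ and $I$ contains a one. Put $\Delta_I=u_{(i,j)}-u_{(i,j+1)}$, omitting the second term if $j=\ell$. Now let $t_1,\dots,t_N$ be the ones in $(i,j]$, and let $d=j-t_N$. Then
$$|\Delta_I|\le C\gamma^{N+d}(d+1)\,\frac{(i-t_0+1)\,\hat w}{\prod_{\nu=0}^{N-1}\max(1,|s_{g_\nu}|)}.\tag{18}$$
For $d=0$, this follows by bounding each term with (16). For $d\ge1$, replace $c_{j-t_N-b}$ in (16) by $1/(1+\gamma)$. The identity $s_ks_l-s_{k-1}s_{l-1}=s_{k+l-1}$ turns the sum over $b$ into $s_{t_{N+1}-i-a}$. This does not depend on $j$, so it cancels in $\Delta_I$. The replacement error is $O(\gamma^d)$, and the adjacent factor $s$ has size at most $|s_{g_N}|+2d+2$. This proves (18).

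**Step 2: good words whose gaps are all at most $m-J$.** Here $J\ge2$ is a constant to be chosen. We have $\hat w=w$ and $u=w-\sum_I\Delta_I$. By (18), the terms with $N+d>\sqrt m$ total $o(w)$.

For any other term,
$$\sum_{\nu<N}(g_\nu+1)=i-t_0+m+1-d.$$
The largest of these gaps, $g^*$, lies between $\sqrt m-2$ and $m-J$, so $s_{g^*}\ge cJ$. By goodness, each of the others is shorter than a window, so it satisfies $g_\nu+1\le Cs_{g_\nu}$. Their values $g_\nu+1$ sum to at least $i-t_0+1-d$. Hence $i-t_0+1$ is at most $C(N+d)$ times the product of their $s_{g_\nu}$, and
$$|\Delta_I|\le C\gamma^{N+d}(N+d)^2\,w/J .$$

At most $N$ intervals have given values of $(N,d)$. Indeed, $t_N$ then determines $I$, and the window ending at $t_N$ contains at most $N$ ones. These windows are sparse, so they intersect pairwise. The last of them therefore contains all the points $t_N$.

Summing gives $u\ge(1-C/J-o(1))w$, with $C$ independent of $J$. Fix $J$ so that this is positive.

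**Step 3: cancellation in a long gap.** Suppose $x$ has a gap $(t,t')$ of length $g>m-J$. Pair each interval $(i,j)$ of length $m$ having $i<t$ and $t+m/4\le j<t'$ with $(i,j+1)$. Do the same symmetrically on the right.

Bound these pairs by (18), and bound the unpaired intervals that contain a window disjoint from the gap by (17). Their total is $O(\ell^3\Theta\hat w)$, where
$$\Theta=\gamma^{m/4}+\sum_V\gamma^{|x\cap V|}$$
and $V$ runs over the windows disjoint from the gap.

If $g\ge m$, the remaining intervals lie inside the gap. There is one more of length $m$ than of length $m+1$, so their main terms cancel $w$. Thus
$$|u|\le C\ell^3\Theta\hat w.\tag{19}$$

**Step 4: good words whose longest gap is $g=m-k$, with $1\le k<J$.** Here $\ell^3\Theta=o(1)$ and $\hat w\le3w$. Step 3 leaves at most:

- two intervals of length $m$ that share one endpoint with the gap;
- $k-1$ intervals of length $m$ that protrude on both sides;
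- $k$ intervals of length $m+1$ that protrude on both sides.

Divide (16) by $w/s_g>0$, and note that $(1+\gamma)c_g\to1$. For $k=1$, each protruding side contributes exactly $-\gamma$, so
$$\frac{s_gu}{w}=s_g+2\gamma s_{g+2}+\gamma^2s_{g+4}+o(1)=(1+\gamma)^2(\tau-g-h)+o(1)>0,$$
because $\tau-g\ge h+\eta$. If the gap touches an end of the segment, the value is $s_g+\gamma s_{g+2}+o(1)$, which is also positive.

For $k\ge2$, each protruding side contributes at most $2\gamma+o(1)<0.21$ in absolute value. To see this, note that the side contains a one, that its inner gaps have $c_{g_\nu}/s_{g_\nu}\le1$, and that $|s_{i-t_0-a}|\le(1+o(1))s_{g_0}$. The last bound holds because $g_0$ is shorter than a window and $\max(-1,g_0-J-2)\le i-t_0-a\le g_0$.

The middle factor $|s_{j-i+1-a-b}|$ is at most $1.64$, $2.64$ and $3.64$ for the three listed types. Therefore
$$\frac{s_gu}w\ge k-0.64-2(0.21)(1.64)-(0.21)^2\big(2.64(k-1)+3.64k\big)-o(1)>0.2 .$$

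**Step 5: averaging.** By Steps 2–4, $u_-\le C\ell^3\hat w\sum f$. The sum has $O(\ell^2)$ terms, each of one of the forms
$$\mathbf 1\{V,V'\text{ sparse}\},\qquad\mathbf 1\{x\cap I=\emptyset\}\gamma^{m/4},\qquad\mathbf 1\{x\cap I=\emptyset\}\gamma^{|x\cap V|}.$$
Here $V,V'$ are windows, $|I|=m$, and the two sets in any term are disjoint.

Let $w^*=T_{-1/4}1=\prod g2^{1-g}$. Since $(p-\frac14)\ell=o(m)$, we have $\hat w\le e^{o(m)}w^*$.

We use the standard representation of $w^*$ by descents. Fix $A$. Let $B_0,\dots,B_{\ell+1}$ be independent fair bits, except that $B_iB_{i+1}=10$ for $i\in A$. Put $X=\{i:B_iB_{i+1}=10\}$. A gap of length $g$ can be realized by the bits in $g$ ways, so $\Pr(X=x)=4^{-|x\setminus A|}w^*(x)$ for $x\supseteq A$. By (F),
$$K(A)=e^{o(m)}\,(T_{-q/4}1)(A)=e^{o(m)}\,\mathbb E(1-q)^{|X\setminus A|}.$$
Consequently,
$$\frac{T_{p(1-q)}(\hat wf)(A)}{K(A)}\le e^{o(m)}\,\frac{\mathbb E[(1-q)^{|X\setminus A|}f(X)]}{\mathbb E[(1-q)^{|X\setminus A|}]}\le e^{o(m)}\,\mathbb Ef(X).$$
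The last step holds because $f$ depends on $O(m)$ bits, and changing them changes $(1-q)^{|X|}$ by a factor $e^{O(qm)}$.

For an interval $V$ and $0<t\le1$,
$$t^{|X\cap V|}\le t^{-1/2}\prod_{i\in V}(\sqrt t)^{\mathbf 1\{B_i\ne B_{i+1}\}}.$$
Reveal the bits from left to right. Each free bit contributes a factor $(1+\sqrt t)/2$ in expectation. Each forced pair contributes at most $\sqrt t\le((1+\sqrt t)/2)^2$. For disjoint intervals and fixed $t,t'$, this gives
$$\mathbb E\,t^{|X\cap V|}t'^{\,|X\cap V'|}\le C\Big(\frac{1+\sqrt t}2\Big)^{|V|}\Big(\frac{1+\sqrt{t'}}2\Big)^{|V'|}.$$
Bound the indicator that an interval is sparse or empty by $t^{|X\cap V|-\sqrt m}$, with $t=10^{-4}$. Since $(1+\sqrt\gamma)/2<0.66$,
$$\mathbb Ef(X)\le e^{o(m)}\max\big\{0.505^{3/2},\ 0.505\,\gamma^{1/4},\ 0.505\,(0.66)^{3/4}\big\}^m\le e^{o(m)}\,0.371^m .$$
This is uniform in $A$. Summing the polynomially many terms proves the lemma. ∎
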